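\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\ex}{{\bf E}}
\newcommand{\pr}{{\bf Pr}}
\newcommand{\rr}{{\bf r}}
\newcommand{\cS}{{\cal S}}
\newcommand{\rme}{{\rm e}}

\begin{document}

\title{The Satisfiability Threshold for Random Regular $r$-in-$k$-SAT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the exact satisfiability threshold of the random regular $r$-in-$k$ occupation problem for every $r$ and every $k\geq 3$. Here each Boolean variable lies in $d$ clauses, and each clause asks that exactly $r$ of its $k$ variables be true. The threshold was previously known only when $\min(r,k-r)\leq 2$. We prove that it always equals the first moment bound, as predicted in statistical physics, and we find the limiting distribution of the number of solutions. Equivalently, we determine when a random regular uniform hypergraph has an $r$-factor. We also determine when it has a 1-factorization. No step of the proof needs a computer.
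\end{abstract}

\section{Introduction}

Few random constraint satisfaction problems (CSPs) have a satisfiability threshold that can be written in closed form. For random $k$-SAT, the existence of a threshold for every $k$ was established only recently~\cite{car}, and its location for large $k$ is given by an intricate formula~\cite{dss}. The simplest candidate for a threshold is the {\em first moment bound}, the density at which the expected number of solutions passes from exponentially large to exponentially small. Above that density, a random instance is asymptotically almost surely (a.a.s.)\footnote{That is, with probability tending to 1 as the number of variables grows through the values for which the relevant divisibility conditions hold.} unsatisfiable, but for most problems the true threshold is lower. Dubois and Mandler~\cite{dm} showed that the bound is exact on the 2-core of random 3-XOR-SAT. Connamacher and Molloy~\cite{cm} isolated the property responsible, {\em unique extendibility}, and used it to locate the threshold of an NP-complete problem with domain size 4.

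In this paper, we apply their idea to a family of Boolean problems. In {\em $r$-in-$k$-SAT}, also called the {\em $r$-in-$k$ occupation problem}, a clause consists of $k$ unnegated variables and is satisfied when exactly $r$ of them are true. For $k\geq3$ and $1\leq r\leq k-1$, the problem is NP-complete~\cite{sch}. We study random instances in which every variable lies in exactly $d$ clauses. Zdeborov\'a and M\'ezard~\cite{zm1,zm2} studied these as examples of {\em locked} problems, whose solutions are isolated and appear to be very hard to find. Their non-rigorous analysis places the threshold at the first moment bound,
\begin{equation}\label{edstar}
d^*(r,k)=\frac{kH_2(r/k)}{kH_2(r/k)-\ln\binom{k}{r}},
\end{equation}
where $H_2(x)=-x\ln x-(1-x)\ln(1-x)$.

This prediction has been confirmed for two values of $r$ (and hence for $k-r$). The case $r=1$ is the theorem of Cooper, Frieze, Molloy and Reed~\cite{cfmr} on perfect matchings in random regular hypergraphs; see also Moore~\cite{moo}. Panagiotou and Pasch~\cite{pp} settled $r=2$, first for $k=4$ and then for all $k$. They pose the general case as an open problem, and single out $k=2r$ and $k\geq k_0(r)$ as possible first steps. Our main theorem covers every case. We write $F^{(r,k)}_{n,d}$ for a random instance with $n$ variables, as defined in Section~\ref{smodel}.

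\begin{theorem}\label{mt}
Let $k\geq3$, $1\leq r\leq k-1$ and $d\geq2$. If $d<d^*(r,k)$ then $F^{(r,k)}_{n,d}$ is a.a.s.\ satisfiable. Otherwise it is a.a.s.\ unsatisfiable.
\end{theorem}

For example, $d^*(3,7)=3.90\ldots$ and $d^*(3,8)=4.17\ldots$. So with $d=4$, random 3-in-7-SAT is a.a.s.\ unsatisfiable and random 3-in-8-SAT is a.a.s.\ satisfiable.

Below the threshold, we can also count the solutions. Let $Y_1,Y_2,\ldots$ be independent Poisson variables with means
\[\lambda_\ell=\frac{((d-1)(k-1))^\ell}{2\ell}.\]
The {\em planted model} chooses an instance with probability proportional to its number of solutions.

\begin{theorem}\label{tcount}
Let $r,k,d$ be as in Theorem~\ref{mt}, with $d<d^*=d^*(r,k)$, and let $Z$ be the number of solutions of $F^{(r,k)}_{n,d}$. Then, in distribution,
\[\frac{Z}{\sqrt d\,\exp\big(n(1-d/d^*)H_2(r/k)\big)}\longrightarrow
\prod_{\ell\geq1}\big(1+(1-k)^{-\ell}\big)^{Y_\ell}\,\rme^{-\lambda_\ell(1-k)^{-\ell}},\]
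and the limit is almost surely positive. Furthermore, $F^{(r,k)}_{n,d}$ is contiguous with the planted model.
\end{theorem}

The last statement is the ``quiet planting'' proposed for these problems by Zdeborov\'a and Krzakala~\cite{zk}.

If we regard the clauses as vertices and the variables as edges, then an instance is a $k$-regular $d$-uniform hypergraph. A solution is an {\em $r$-factor}: a set of edges covering every vertex exactly $r$ times. If instead the variables are the vertices and $k=2r$, then a solution is a 2-coloring of discrepancy zero.

\begin{corollary}\label{chyp}
Let $k\geq3$, $1\leq r\leq k-1$ and $d\geq2$.
\begin{enumerate}
\item[(a)] Suppose $d$ divides $kN$ and $rN$. A uniformly random $k$-regular $d$-uniform hypergraph on $N$ vertices a.a.s.\ has an $r$-factor if $d<d^*(r,k)$, and a.a.s.\ has none otherwise.
\item[(b)] Suppose $k$ and $n$ are even and $k$ divides $dn$. A uniformly random $d$-regular $k$-uniform hypergraph on $n$ vertices a.a.s.\ has discrepancy zero if $d<k\ln2/\big(k\ln 2-\ln\binom{k}{k/2}\big)$, and a.a.s.\ has positive discrepancy otherwise.
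\end{enumerate}
\end{corollary}

The same framework, combined with a permanent inequality of Bristiel and Caputo~\cite{bc}, decides when the edges can be partitioned into perfect matchings.

\begin{theorem}\label{tfac}
Let $k\geq3$ and $d\geq2$, and suppose $d$ divides $N$. A uniformly random $k$-regular $d$-uniform hypergraph on $N$ vertices a.a.s.\ has a 1-factorization if
\[d<\frac{k\ln k}{k\ln k-\ln k!},\]
and a.a.s.\ has none otherwise.
\end{theorem}

For graphs ($d=2$) this is known~\cite{jan,mrrw}. We know of no earlier result for $d\geq3$. When $d=3$, the condition reads $k\geq12$.

The outline of our proof is that of~\cite{cm}. We compute the second moment by the Laplace Method, which requires the global maximum of an implicitly defined function. As in~\cite{cfmr,moo,pp}, we then finish with small subgraph conditioning. The global maximum is the real obstacle. It needed interval arithmetic in~\cite{cm}, and it takes up much of~\cite{pp}, where it is approached through the fixed points of belief propagation. Our new ingredient is that the function for $r$-in-$k$-SAT is governed by a first order differential equation. This equation gives the second derivative at every stationary point in closed form, so we can rule out competing maxima without locating them.

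\section{Occupation Problems}\label{socc}

To treat Theorems~\ref{mt} and~\ref{tfac} together, we allow a domain $\{1,\ldots,q\}$ of any size $q\geq2$. We call its elements {\em colors}.

\begin{definition}
Let $\rr=(r_1,\ldots,r_q)$ be positive integers with sum $k$. Let $\cS$ be the set of words of length $k$ in which each color $a$ appears exactly $r_a$ times. In the {\em $\rr$-occupation problem}, a clause is a sequence of $k$ variables, and it is satisfied when their values form a word in $\cS$.
\end{definition}

Thus $\rr=(r,k-r)$ gives $r$-in-$k$-SAT, and $\rr=(1,\ldots,1)$ gives 1-factorizations. We write $H$ for entropy, with natural logarithms, and set
\begin{equation}\label{etheta}
p=\frac{\rr}{k},\qquad M=|\cS|=\frac{k!}{\prod_a r_a!},\qquad
\theta=\frac{\ln M}{kH(p)},\qquad d^*=\frac1{1-\theta}.
\end{equation}
Since $M\prod_ap_a^{r_a}<1$, we have $0<\theta<1$. For $q=2$, this $d^*$ agrees with~(\ref{edstar}).

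We pause to explain why the first moment bound should be exact; the proofs do not depend on this paragraph. Once $k-1$ variables of a clause are set, at most one value of the last variable satisfies it. In the language of~\cite{cm}, the constraint is {\em at-most-one-extendible}. The usual reason for a first moment bound to be too high is a {\em jackpot}, in which one solution brings exponentially many nearby solutions with it. The observation of~\cite{cm} is that at-most-one-extendible constraints suppress jackpots when no variable has degree below 2, because changing one variable forces a further change in each clause containing it. Our constraints cannot always be extended, so we cannot pass to a 2-core as is done there, but a regular instance is already its own 2-core. Lemma~\ref{lmax} below says, in effect, that at $d=d^*$ there is no jackpot at any distance from a solution.

\section{The Random Model}\label{smodel}

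Take $n$ variables with $d$ {\em places} each, and $m=dn/k$ clauses with $k$ places each. The formula $F^{\rr}_{n,d}$ is formed by matching the variable places to the clause places with a uniformly random bijection. We write $F^{(r,k)}_{n,d}$ when $\rr=(r,k-r)$. Counting places shows that every solution gives color $a$ to exactly $np_a$ variables. We call such an assignment {\em balanced}, and we only consider those $n$ for which $m$ and all $np_a$ are integers. The parameters $d\geq2$, $k\geq 3$ and $\rr$ are fixed throughout.

Let $X_\ell$ be the number of cycles of length $2\ell$ in the bipartite multigraph joining variables to clauses. In particular, $X_1=0$ means that no clause repeats a variable. It is standard that the $X_\ell$ converge jointly in distribution to the variables $Y_\ell$ defined above; we recall the calculation in Section~\ref{scycles}.

\begin{lemma}\label{lsimple}
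If a property holds a.a.s.\ for $F^{\rr}_{n,d}$ conditioned on $X_1=0$, then it holds a.a.s.\ for the corresponding uniformly random simple hypergraph, whether the variables are regarded as its vertices or as its edges.
\end{lemma}

\begin{proof}
Every simple hypergraph arises from the same number of bijections. So each of the two models is obtained by conditioning on an event that implies $X_1=0$ and is implied by $X_1=X_2=0$. The probability that $X_1=X_2=0$ tends to $\rme^{-\lambda_1-\lambda_2}>0$.
\end{proof}

\section{The Satisfiability Threshold for $r$-in-$k$-SAT}\label{sthresh}

In this section we prove Theorems~\ref{mt} and~\ref{tcount}, assuming three lemmas whose proofs appear in Section~\ref{sd}.

\subsection{Determining $d^*$}

Let $Z$ be the number of solutions of $F^{\rr}_{n,d}$. A balanced assignment induces a uniformly random coloring of the clause places with $dnp_a$ places of each color $a$. Exactly $M^m$ of these colorings satisfy every clause. By Stirling's formula,
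\begin{equation}\label{efirst}
\ex(Z)=\binom{n}{np}\frac{M^m}{\binom{dn}{dnp}}\sim d^{(q-1)/2}\rme^{n\phi},
\qquad\text{where }\phi=\Big(1-\frac d{d^*}\Big)H(p).
\end{equation}
So the formula is a.a.s.\ unsatisfiable when $d>d^*$. The next lemma shows that $d=d^*$ does not arise.

\begin{lemma}\label{ldstar}
If $q=2$ or $q=k$, then $d^*$ is not an integer. If $q=2$, then $\theta>\frac12$.
\end{lemma}

\begin{proof}
Suppose $d^*$ is an integer $d$, necessarily at least 2. Then $M^d=R^{d-1}$, where $R=\prod_ap_a^{-r_a}$. As $R$ is rational, it must be an integer. If $q=k$, this is impossible, since $k-1$ divides $M=k!$ and is coprime to $R=k^k$. If $q=2$, write $p=(r'/k',s'/k')$ in lowest terms. The numbers $r',s'$ are coprime to $k'$, so $r'=s'=1$. Hence $k=2r$ and $\binom{2r}{r}$ is a power of 2. This contradicts Bertrand's postulate, since $r\geq2$.

The second claim says that $M^2>R$. Now $M/R$ is the largest of the $k+1$ probabilities of a binomial distribution, so $M/R\geq1/(k+1)$. If $2\leq r\leq k-2$ then $M>k+1$, and we are done. Otherwise $M^2/R=k(1-1/k)^{k-1}>k/\rme>1$.
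\end{proof}

\subsection{The Second Moment Argument}

The {\em overlap} of two balanced assignments is the $q\times q$ matrix $w$ in which $w_{ab}$ is the proportion of variables colored $a$ by the first and $b$ by the second. It is a probability distribution with both marginals equal to $p$, and we use the word overlap for any such distribution. Two independent assignments typically have overlap close to $w^*=p\otimes p$.

For $S,T\in\cS$, let $A(S,T)$ be the table whose $(a,b)$ entry counts the positions $i$ with $S_i=a$ and $T_i=b$. Define
\begin{align*}
h(w)&=\max\big\{H(S,T): (S,T)\text{ is a random element of }\cS^2,\ \ex A(S,T)=kw\big\},\\
f(w)&=\frac dk\,h(w)-(d-1)H(w).
\end{align*}
Every overlap is feasible here, because the vertices of a transportation polytope with integer margins are integer tables. As we will see, $f(w)$ is the exponential growth rate of the expected number of pairs of solutions with overlap $w$. We have $h(w^*)=2\ln M$, and so $f(w^*)=2\phi$.

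The heart of the paper is the following inequality.

\begin{lemma}\label{lmax}
If $q=2$, then
\begin{equation}\label{ekey}
h(w)\leq\theta kH(w)\qquad\text{for every overlap }w.
\end{equation}
\end{lemma}

Equality holds both at $w^*$ and at the overlap of two identical assignments. Whenever (\ref{ekey}) holds, we have
\begin{equation}\label{efmax}
f(w)\leq\Big(1-\frac d{d^*}\Big)H(w)=2\phi-\Big(1-\frac d{d^*}\Big)\big(H(w^*)-H(w)\big).
\end{equation}
The difference $H(w^*)-H(w)$ is the relative entropy of $w$ with respect to $w^*$. So if $d<d^*$, then $w^*$ is the unique global maximum of $f$, and this determines the second moment.

\begin{lemma}\label{lsecond}
If $d<d^*$ and (\ref{ekey}) holds, then $d<k$ and
\[\frac{\ex(Z^2)}{\ex(Z)^2}\longrightarrow\Big(\frac{k-1}{k-d}\Big)^{(q-1)^2/2}.\]
\end{lemma}

This limit exceeds 1, and the excess is due to short cycles. Set
\[\delta_\ell=(q-1)(1-k)^{-\ell},\]
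and let $(X)_j$ denote the falling factorial.

\begin{lemma}\label{lcycles}
For all fixed nonnegative integers $j_1,\ldots,j_L$,
\[\frac{\ex\big(Z\prod_{\ell=1}^L(X_\ell)_{j_\ell}\big)}{\ex(Z)}\longrightarrow\prod_{\ell=1}^L\big(\lambda_\ell(1+\delta_\ell)\big)^{j_\ell}.\]
\end{lemma}

We use the small subgraph conditioning method of Robinson and Wormald~\cite{rw}, in the form given by Janson.

\begin{lemma}[\cite{jan}; see also {\cite[Section 9.3]{jlr}}]\label{lssc}
Let $\lambda_\ell>0$ and $\delta_\ell\geq-1$ be constants. Suppose that the variables $X_\ell$ converge jointly to independent Poisson variables $Y_\ell$ with means $\lambda_\ell$. Suppose that $Z\geq0$ satisfies the conclusion of Lemma~\ref{lcycles}, and that
\[\frac{\ex(Z^2)}{\ex(Z)^2}\longrightarrow\exp\Big(\sum_{\ell\geq1}\lambda_\ell\delta_\ell^2\Big)<\infty.\]
Then, jointly with the $X_\ell$, the ratio $Z/\ex(Z)$ converges in distribution to
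\[W=\prod_{\ell\geq1}(1+\delta_\ell)^{Y_\ell}\rme^{-\lambda_\ell\delta_\ell}.\]
Almost surely, $W>0$ unless $Y_\ell>0$ for some $\ell$ with $\delta_\ell=-1$. If every $\delta_\ell>-1$, then the underlying distribution is contiguous with its reweighting by $Z$.
\end{lemma}

In our case, for $d<k$,
\begin{equation}\label{esum}
\sum_{\ell\geq1}\lambda_\ell\delta_\ell^2=(q-1)^2\sum_{\ell\geq1}\frac1{2\ell}\Big(\frac{d-1}{k-1}\Big)^\ell=\frac{(q-1)^2}2\ln\frac{k-1}{k-d},
\end{equation}
which matches Lemma~\ref{lsecond}. So Lemma~\ref{lssc} applies whenever $d<d^*$ and (\ref{ekey}) holds.

\begin{proof}[\bf Proof of Theorems~\ref{mt} and~\ref{tcount} and Corollary~\ref{chyp}]
Let $q=2$. If $d\geq d^*$ then $d>d^*$ by Lemma~\ref{ldstar}, and so $\ex(Z)\to0$ by~(\ref{efirst}). If $d<d^*$ then Lemmas~\ref{lmax}, \ref{lsecond} and~\ref{lcycles} allow us to apply Lemma~\ref{lssc}. Every $\delta_\ell$ exceeds $-1$, since $k\geq3$. Together with~(\ref{efirst}), this yields Theorem~\ref{tcount}, and hence $Z>0$ a.a.s. The corollary follows from Lemma~\ref{lsimple}.
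\end{proof}

\section{Further Details}\label{sd}

\subsection{The global maximum}\label{smax}

Here we prove Lemma~\ref{lmax}. Write $\rr=(r,s)$. By symmetry we may assume $r\leq s$. An overlap is determined by $\mu=kw_{12}=kw_{21}\in[0,r]$, and $w^*$ corresponds to
\[\mu_0=rs/k.\]
Note that $\frac12\leq\mu_0\leq\frac k4$. We have
\[kH(w)=kH(p)+g(\mu),\qquad\text{where } g(\mu)=rH_2(\mu/r)+sH_2(\mu/s).\]

Given $S\in\cS$, exactly $c_j=\binom rj\binom sj$ words $T\in\cS$ differ from it in $2j$ positions. For $x>0$, let $J$ take the value $j\in\{0,\ldots,r\}$ with probability proportional to $c_jx^j$. The mean of $J$ increases from 0 to $r$ as $x$ increases. So for $0<\mu<r$ we can define $x=x(\mu)$ by $\ex(J)=\mu$. We let $v=v(\mu)>0$ be the variance of $J$. Entropy under a constraint on the mean is maximized by an exponential tilt, so
\[h(w)=\ln M+\eta(\mu),\qquad\text{where }\eta(\mu)=\ln\Big(\sum_jc_jx^j\Big)-\mu\ln x.\]
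This extends continuously to the endpoints, with $\eta(0)=0$ and $\eta(r)=\ln c_r$. Since $\ln M=\theta kH(p)$, our task is to prove that
\[\psi(\mu):=\eta(\mu)-\theta g(\mu)\leq0\qquad\text{for }0\leq\mu\leq r.\]
We know that $\psi(0)=\psi(\mu_0)=0$.

Set
\[B=(r-\mu)(s-\mu)=\mu^2+k(\mu_0-\mu),\qquad u=\mu^2/B.\]
The function $u$ is increasing, and $u=x=1$ at $\mu_0$. Differentiating with respect to $\mu$ gives
\begin{equation}\label{ederiv}
\eta'=-\ln x,\qquad g'=-\ln u,\qquad(\ln x)'=\frac1v,\qquad(\ln u)'=\frac{2rs-k\mu}{\mu B}.
\end{equation}

The coefficients satisfy $j^2c_j=(r-j+1)(s-j+1)c_{j-1}$. Multiplying by $x^j$ and summing over $j$, we obtain $\ex(J^2)=x\,\ex\big((r-J)(s-J)\big)$. That is,
\begin{equation}\label{eric}
\mu^2+v=x(B+v).
\end{equation}
As $1/v=(\ln x)'$, this is a first order differential equation for $x$. It is the Riccati form of the hypergeometric equation.

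We also need the behavior at the two ends. Keeping the two dominant terms of $\sum_jc_jx^j$ yields
\begin{align}
x&\sim\frac{\mu}{rs},& u&\sim\frac{\mu^2}{rs}&&\text{as }\mu\to0,\label{eleft}\\
x&\sim\frac{r^2}{(s-r+1)(r-\mu)},& u&\sim\frac{r^2}{(s-r)(r-\mu)}&&\text{as }\mu\to r,\text{ if }r<s.\label{eright}
\end{align}
The different powers of $\mu$ in~(\ref{eleft}) come from at-most-one-extendibility: two distinct words of $\cS$ differ in at least two positions.

We begin with positively correlated pairs.

\begin{lemma}\label{lpos}
$\psi(\mu)\leq0$ for $0\leq\mu\leq\mu_0$.
\end{lemma}

\begin{proof}
Consider any stationary point $\mu\in(0,\mu_0)$ of $\psi$. By~(\ref{ederiv}), $x=u^\theta$ at this point. Then~(\ref{eric}) gives
\[v=\frac{xB-\mu^2}{1-x}=B\,\frac{u^\theta-u}{1-u^\theta}.\]
Also, $B(\ln u)'=2rs/\mu-k$ is positive, and its square is
\[\frac{4rs(B-\mu^2)}{\mu^2}+k^2=\frac{4rs}u+(s-r)^2.\]
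Write $u=\rme^{-2t}$, where $t>0$ decreases as $\mu$ increases. Substituting into $\psi''=\theta(\ln u)'-1/v$, we find that at every such stationary point,
\[v\,\psi''=G(t)-1,\qquad\text{where }G(t)=\theta\,\frac{\sinh((1-\theta)t)}{\sinh(\theta t)}\sqrt{4rs+(s-r)^2\rme^{-2t}}.\]
By Lemma~\ref{ldstar}, $0<1-\theta<\theta$. The ratio of hyperbolic sines has logarithmic derivative $(1-\theta)\coth((1-\theta)t)-\theta\coth(\theta t)$, which is negative because $y\coth y$ increases on $(0,\infty)$. So $G$ is strictly decreasing in $t$, and hence strictly increasing as a function of $\mu$.

Suppose $\psi$ is positive somewhere on $[0,\mu_0]$. Then it attains its maximum over this interval at an interior point $\mu_2$, where we must have $G\leq1$. By~(\ref{eleft}),
\[\psi'(\mu)=(2\theta-1)\ln\mu+O(1)\longrightarrow-\infty\qquad\text{as }\mu\to0,\]
so $\psi$ is negative just to the right of 0. Therefore its minimum over $[0,\mu_2]$ is attained at an interior point $\mu_1$, where we must have $G\geq1$. Since $\mu_1<\mu_2$, this contradicts the monotonicity of $G$.
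\end{proof}

For $\mu>\mu_0$, the function $G$ need not be monotone, and this argument does not apply. Instead, we reflect in $\mu_0$. Set
\[\alpha=r-\mu_0=r^2/k,\qquad\beta=s-\mu_0=s^2/k,\]
so that $\alpha\beta=\mu_0^2$ and $\alpha\leq\mu_0$.

\begin{lemma}\label{lneg}
$\psi(\mu_0+y)\leq\psi(\mu_0-y)$ for $0\leq y\leq\alpha$.
\end{lemma}

\begin{proof}
If $r=s$, then $\eta$ and $g$ are both symmetric about $\mu_0=r/2$, and equality holds. So assume $r<s$, which gives $\alpha<\mu_0<k/4$. By continuity, we may take $0<y<\alpha$. Write $\psi=(1-\theta)g-\Delta$, where $\Delta=g-\eta$. We will prove that
\begin{equation}\label{etwo}
g(\mu_0+y)\leq g(\mu_0-y)\qquad\text{and}\qquad\Delta(\mu_0+y)\geq\Delta(\mu_0-y).
\end{equation}

For the first inequality, $-g''(\mu)=\frac2\mu+\frac1{r-\mu}+\frac1{s-\mu}$, and so
\[g''(\mu_0-y)-g''(\mu_0+y)=2y\Big(\frac1{\alpha^2-y^2}+\frac1{\beta^2-y^2}-\frac2{\alpha\beta-y^2}\Big).\]
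This is nonnegative by the AM--GM inequality, because $(\alpha^2-y^2)(\beta^2-y^2)\leq(\alpha\beta-y^2)^2$. As $g'(\mu_0)=0$, integrating twice gives the first inequality.

For the second, $\Delta'=\ln(x/u)$ by~(\ref{ederiv}). Define
\[z_-(y)=\Delta'(\mu_0-y)\ \text{ for }0<y<\mu_0,\qquad z_+(y)=-\Delta'(\mu_0+y)\ \text{ for }0<y<\alpha.\]
It suffices to show that $z_+<z_-$ on $(0,\alpha)$. We do this in three steps. Throughout, we write
\[E_\pm=\rme^{z_\pm}-1,\qquad\mu_\pm=\mu_0\pm y,\qquad B_\pm=\mu_\pm^2\mp ky,\qquad U=\mu_+\mu_-=\mu_0^2-y^2,\]
so that $B_\pm$ is the value of $B$ at $\mu_\pm$. Since $k>4\mu_0$, we have
\begin{equation}\label{eB}
B_->\mu_+^2\qquad\text{and}\qquad B_+<\mu_-^2.
\end{equation}

\medskip\noindent{\em Step 1: differential equations for $z_\pm$.}
By~(\ref{eric}), $x/u=(1+v/\mu^2)/(1+v/B)$. Hence
\[E_-=\frac{kyv}{\mu_-^2(B_-+v)},\qquad E_+=\frac{kyv}{B_+(\mu_+^2+v)},\]
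where $v$ is evaluated at $\mu_-$ and at $\mu_+$, respectively. In particular, $E_\pm>0$. By~(\ref{ederiv}), the derivative of $z_\pm$ with respect to $y$ is the value of $(\ln u)'-1/v$ at $\mu_\pm$, and there $(\ln u)'=kU/(\mu_\pm^2B_\pm)$. Solving the last display for $1/v$ and substituting, we obtain
\begin{equation}\label{eode}
z_-'=\frac1{B_-}+\frac{k(U-y/E_-)}{\mu_-^2B_-},\qquad
z_+'=\frac1{\mu_+^2}+\frac{k(U-y/E_+)}{\mu_+^2B_+}.
\end{equation}

\medskip\noindent{\em Step 2: $E_->y/U$ on $(0,\mu_0)$.}
Equivalently, $z_->z_0$, where $z_0(y)=\ln(1+y/U)$. As $y\to\mu_0$, we have $E_-\sim1/\mu_-$ by~(\ref{eleft}), while $y/U\sim1/(2\mu_-)$. So the claim holds near $\mu_0$. If it fails anywhere, then there is a largest $y$ with $z_-(y)=z_0(y)$, and at that point $z_-'\geq z_0'$. But there, (\ref{eode}) and~(\ref{eB}) give $z_-'=1/B_-<1/\mu_+^2$, whereas
\[z_0'=\frac{\mu_0^2+y^2}{U(U+y)}>\frac1{U+y}>\frac1{U+2y\mu_+}=\frac1{\mu_+^2}.\]
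The second inequality uses $\mu_+>\frac12$. This is a contradiction.

\medskip\noindent{\em Step 3: $z_+<z_-$ on $(0,\alpha)$.}
As $y\to\alpha$, we have $E_+\to1/(s-r)$ by~(\ref{eright}). At $y=\alpha$ we have $U=r^2(s-r)/k$, and so $y/U=1/(s-r)$ as well. By Step 2, the claim therefore holds near $\alpha$. If it fails anywhere, then there is a largest $y<\alpha$ with $z_+(y)=z_-(y)$, and at that point $z_+'\leq z_-'$. But there, $U-y/E_+=U-y/E_-$, and this common value is positive by Step 2. By~(\ref{eB}),
\[\frac1{B_-}<\frac1{\mu_+^2}\qquad\text{and}\qquad\mu_+^2B_+<U^2<\mu_-^2B_-.\]
So~(\ref{eode}) gives $z_+'>z_-'$, a contradiction. This proves~(\ref{etwo}), and hence the lemma.
\end{proof}

Lemmas~\ref{lpos} and~\ref{lneg} show that $\psi\leq0$ on all of $[0,r]$, which proves Lemma~\ref{lmax}.

\subsection{Proof of Lemma~\ref{lsecond}}

Let $Z_w$ be the number of ordered pairs of solutions with overlap $w$, so that $Z^2=\sum_wZ_w$. Let $N(w)$ be the number of sequences of $m$ pairs from $\cS^2$ whose tables sum to $dnw=mkw$. Arguing as for~(\ref{efirst}), now with pairs of colors,
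\begin{equation}\label{eterm}
\ex(Z_w)=\binom n{nw}\frac{N(w)}{\binom{dn}{dnw}}.
\end{equation}

First we bound every term. Choose one of the $N(w)$ sequences uniformly, and then choose one of its $m$ pairs uniformly. This pair has expected table $kw$. By the subadditivity and concavity of entropy, $\ln N(w)\leq mh(w)$. Therefore $\ex(Z_w)\leq n^{O(1)}\rme^{nf(w)}$. There are polynomially many overlaps. So by~(\ref{efmax}), those outside any fixed neighborhood of $w^*$ contribute $o(\ex(Z)^2)$ in total.

Next we estimate the terms near $w^*$. Let $\kappa=(q-1)^2$. We use the $\kappa$ entries with $a,b<q$ as coordinates for tables and overlaps, since the margins determine the other entries. For each $a,b<q$, some table $A(S,T)$ has positive entries at $(a,q)$ and $(q,b)$. Decreasing these two entries by 1, and increasing the entries at $(a,b)$ and $(q,q)$ by 1, gives another such table. Thus the differences of tables generate all of $\mathbb Z^\kappa$.

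For $w$ in a small neighborhood of $w^*$, there is a unique exponential tilt of the uniform distribution on $\cS^2$ under which $A$ has mean $kw$. It attains the maximum that defines $h(w)$. Let $\Sigma_w$ be the covariance matrix of $A$ under this tilt. Then $h$ is smooth near $w^*$, with Hessian $-k^2\Sigma_w^{-1}$. Under $m$ independent draws from the tilt, each sequence counted by $N(w)$ has probability $\rme^{-mh(w)}$. The local limit theorem now gives, uniformly on the neighborhood,
\[N(w)\sim\rme^{mh(w)}(2\pi m)^{-\kappa/2}(\det\Sigma_w)^{-1/2}.\]
Applying Stirling's formula to the rest of~(\ref{eterm}), we obtain
\begin{equation}\label{elocal}
\ex(Z_w)\sim d^{(q^2-1)/2}(2\pi m)^{-\kappa/2}(\det\Sigma_w)^{-1/2}\,\rme^{nf(w)}.
\end{equation}

At $w^*$, the words $S$ and $T$ are independent and uniform. The usual covariance formula for a random contingency table gives
\[\Sigma_{w^*}=\frac{k^2}{k-1}\,C\otimes C,\qquad\text{where }C=(p_a1_{a=b}-p_ap_b)_{a,b<q}.\]
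Let $Q=(C\otimes C)^{-1}$. On matrices $\xi$ with zero margins, its quadratic form is $Q(\xi)=\sum_{a,b\leq q}\xi_{ab}^2/(p_ap_b)$. So at $w^*$ the Hessian of $H$ is $-Q$, and the Hessian of $h$ is $-(k-1)Q$. Both functions are maximized at $w^*$, so
\[f(w^*+\xi)=2\phi-\frac{k-d}{2k}\,Q(\xi)+O(|\xi|^3).\]
Comparing this with~(\ref{efmax}) shows that $(k-d)/k\geq1-d/d^*>0$. In particular, $d<k$.

The overlaps near $w^*$ form a lattice with spacing $1/n$ in each coordinate. Summing~(\ref{elocal}) by the Laplace Method, and using $mk=dn$, we get
\begin{align*}
\ex(Z^2)&\sim d^{(q^2-1)/2}\Big(\frac{k-1}{2\pi mk^2}\Big)^{\kappa/2}(\det Q)^{1/2}\times\Big(\frac{2\pi nk}{k-d}\Big)^{\kappa/2}(\det Q)^{-1/2}\,\rme^{2n\phi}\\
&=d^{q-1}\Big(\frac{k-1}{k-d}\Big)^{\kappa/2}\rme^{2n\phi}.
\end{align*}
Dividing by the square of~(\ref{efirst}) completes the proof. \qed

\subsection{Proof of Lemma~\ref{lcycles}}\label{scycles}

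By symmetry, the ratio in the lemma equals the expectation of $\prod_\ell(X_\ell)_{j_\ell}$, conditioned on one fixed balanced assignment being a solution. We condition further on the word that this assignment gives to each clause. Then, independently for each color $a$, the $dnp_a$ variable places of color $a$ are matched uniformly to the $mr_a=dnp_a$ clause places of color $a$.

We count cycles of length $2\ell$ with a chosen starting variable and direction, which counts each cycle $2\ell$ times. Suppose the variables have colors $a_1,\ldots,a_\ell$ in order, and set $a_{\ell+1}=a_1$. There are $(1+o(1))np_{a_i}d(d-1)$ choices for the $i$th variable and an ordered pair of its places. There are $(1+o(1))mr_{a_i}(r_{a_{i+1}}-1_{a_i=a_{i+1}})$ choices for the following clause and an ordered pair of its places. The $2\ell$ required edges are all present with probability $(1+o(1))\prod_i(dnp_{a_i})^{-2}$. So the conditional expectation of $X_\ell$ tends to
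\[\frac{(d-1)^\ell}{2\ell}\,{\rm tr}(R^\ell),\qquad\text{where }R_{ab}=r_b-1_{a=b}.\]
The matrix $R$ has eigenvalue $k-1$ once and eigenvalue $-1$ with multiplicity $q-1$. Hence this limit is $\lambda_\ell(1+\delta_\ell)$.

The product $\prod_\ell(X_\ell)_{j_\ell}$ counts sequences of distinct cycles. By the same calculation, sequences of vertex-disjoint cycles contribute $\prod_\ell(\lambda_\ell(1+\delta_\ell))^{j_\ell}+o(1)$. In any other sequence, the union of the cycles has more edges than vertices. There are boundedly many shapes for this union, and each has $O(1/n)$ copies in expectation. This proves the lemma.

With a single color there is no conditioning, and $R=(k-1)$. In that case the calculation gives the Poisson limits stated in Section~\ref{smodel}. \qed

\section{The Threshold for 1-Factorizations}

Now let $\rr=(1,\ldots,1)$, so that $q=k$, $M=k!$ and $\theta=\ln k!/(k\ln k)$. Here (\ref{ekey}) follows from an inequality that was conjectured by Carlen, Lieb and Loss and by Samorodnitsky, and proved by Bristiel and Caputo.

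\begin{lemma}[\cite{bc}]\label{lbc}
Let $K$ be a nonnegative $k\times k$ matrix with rows $K_1,\ldots,K_k$, and let $\gamma\geq1$. Then
\[{\rm per}(K)\leq\max\Big\{1,\frac{k!}{k^{k/\gamma}}\Big\}\prod_{a=1}^k\|K_a\|_\gamma.\]
\end{lemma}

\begin{proof}[\bf Proof of Theorem~\ref{tfac}]
Regard the clauses as the $N$ vertices. The solutions are then the 1-factorizations, with their perfect matchings ordered. If $d\geq d^*$, there are a.a.s.\ none, by~(\ref{efirst}) and Lemmas~\ref{lsimple} and~\ref{ldstar}. So assume $d<d^*$.

We verify~(\ref{ekey}). Let $(S,T)$ attain $h(w)$, and let $\tau$ be the random permutation of the colors with $\tau(S_i)=T_i$ for all $i$. The pair $(S,\tau)$ determines $(S,T)$, so $h(w)\leq\ln k!+H(\tau)$. The matrix $P=kw$ is doubly stochastic, and $\pr(\tau(a)=b)=P_{ab}$. Apply Lemma~\ref{lbc} with $K_{ab}=P_{ab}^\theta$ and $\gamma=1/\theta$. Every row has norm 1 and $k^{k/\gamma}=k!$, so ${\rm per}(K)\leq1$. By Jensen's inequality,
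\[H(\tau)+\theta\sum_{a,b}P_{ab}\ln P_{ab}=H(\tau)+\ex\Big(\ln\prod_aK_{a,\tau(a)}\Big)\leq\ln{\rm per}(K)\leq0.\]
Therefore
\[h(w)\leq\theta\Big(k\ln k-\sum_{a,b}P_{ab}\ln P_{ab}\Big)=\theta kH(w).\]

By Lemmas~\ref{lsecond} and~\ref{lcycles} and equation~(\ref{esum}), Lemma~\ref{lssc} applies. This time $\delta_1=-1$, while $\delta_\ell>-1$ for all $\ell\geq2$. So $Z>0$ holds a.a.s.\ conditioned on $X_1=0$, and Lemma~\ref{lsimple} completes the proof.
\end{proof}

\section{Conclusion}

We have shown that the first moment bound is the exact satisfiability threshold of random regular $r$-in-$k$-SAT for all $r$ and all $k\geq3$, and that the same is true for 1-factorizations of random regular hypergraphs. In both cases the result rests on the single inequality~(\ref{ekey}).

For a general vector $\rr$, the first moment bound need not be the threshold. Merging colors turns a solution for $\rr$ into a solution for a coarser vector, whose first moment bound may be smaller. For example, when $r$ is large, the bound for $(1,r,r)$ is of order $r/\ln r$, while the bound for $(1,2r)$ is of order $\ln r$. We conjecture that this is the only obstruction: a solution exists a.a.s., conditioned on $X_1=0$, whenever $d$ is below the first moment bound of $\rr$ and of every coarsening with at least two colors. The results of this paper confirm the conjecture for $q=2$ and for $q=k$. It would also be interesting to treat $r$-in-$2r$-SAT in the irregular model of~\cite{cm,zm1}, where the degrees are only required to be at least 2.

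\end{document}
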